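\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Nonperturbative Aharonov-Bohm effect due to the noncommutative BTZ black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study massless scalar waves on the noncommutative BTZ black hole with $U(1)$ flux $B$. We first sum the Seiberg-Witten map to all orders in the noncommutative parameter $\theta$ and give the scattering amplitude at every angle and frequency. It depends on neither $\theta$ nor $B$, so the Aharonov-Bohm effect previously reported for a non-rotating black hole is absent in perturbation theory. We then realize $[r^2,\phi]=2i\theta$ by operators, with Weyl ordering. The horizon becomes partially reflecting, and we obtain the partial wave amplitudes in closed form with a proved error $O(\theta\ln\theta)$. The absorption cross section contains the factor $\sin^2\pi(r_+^2/\theta+B/2)$. This Aharonov-Bohm effect acts on a neutral field, persists without rotation, and stays of order one as $\theta\to0$.
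\end{abstract}
\maketitle

\section{Introduction}

Three-dimensional gravity is a Chern-Simons theory, and can therefore be deformed by the methods of noncommutative gauge theory~\cite{SW,Banados,Cacciatori}. The deformation enlarges the gauge group by two $U(1)$ factors, so a black hole can carry a flux $B$. Chang-Young, Lee and Lee~\cite{Chang} applied the Seiberg-Witten map to the Ba\~nados-Teitelboim-Zanelli (BTZ) solution~\cite{BTZ}, with $[r^2,\phi]=2i\theta$, and found the metric to first order in $\theta B$.

A flux with vanishing field strength is the setting of the Aharonov-Bohm (AB) effect~\cite{AB}. In the plane, the cross section is proportional to the squared sine of $\pi$ times the flux in units of the flux quantum. Noncommutative corrections were computed in~\cite{Falomir}, and an analogue in which rotation plays the role of the flux was studied for the draining vortex in~\cite{Dolan}.

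Anacleto, Brito and Passos~\cite{ABP} asked whether the black hole of~\cite{Chang} produces such an effect. From approximate phase shifts at large angular momentum they obtained a small-angle cross section, which behaves as $\theta^2B^2/\phi^4$ when the spin $J$ vanishes. Later, Kawamoto, Nagasaki and Wen~\cite{Kawamoto} observed that the first-order correction to the metric can be removed by a change of radial coordinate. This leaves open whether the flux is visible at higher orders, or beyond perturbation theory.

We answer both questions. The flux is invisible at every order, because its whole effect is the translation $r^2\to r^2-\theta B/2$. However, when $r^2$ and $e^{i\phi}$ are operators, $r^2$ has a discrete spectrum, and this translation moves the horizon relative to the spectrum. We show that a wave of frequency $\omega$ and angular momentum $m$ is then reflected by the horizon with probability
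\begin{equation}
|{\cal R}|^2=\frac{\sinh^2\pi\alpha}{\sinh^2\pi\alpha+\sin^2\pi\nu},\qquad
\alpha=\frac{\omega-m\Omega}{2\kappa},\qquad
\nu=\frac{r_+^2}{\theta}+\frac B2 ,
\label{intro}
\end{equation}
where $r_+$, $\kappa$ and $\Omega$ are the radius, surface gravity and angular velocity of the horizon. The period in $B$ is exactly one flux quantum. The resulting amplitude and cross section, Eqs.~(\ref{main}) and (\ref{sigma}), are our main result.

Several ingredients come from earlier work. Field theory on the noncommutative cylinder was developed in~\cite{Chaichian}, and a cylinder algebra with discrete \emph{time} was associated with the BTZ geometry in~\cite{DGS}. A radial difference equation on the Moyal plane appears in~\cite{Acatrinei}. Waves near a horizon have been studied for a different noncommutative algebra~\cite{Majid} and on lattices~\cite{Corley,Morice}, and reflecting horizons are familiar from the brick wall~\cite{tHooft} and from area quantization~\cite{Cardoso}. To our knowledge, the flux dependence (\ref{intro}) and the amplitude that follows from it are new.

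Section~\ref{II} derives the metric to all orders and the radial equation. Section~\ref{III} gives the amplitude in perturbation theory, and Sec.~\ref{IV} the nonperturbative effect. We conclude in Sec.~\ref{V}. The error estimate is proved in the Appendix.

\section{Noncommutative BTZ black holes to all orders}
\label{II}

Let $r_+>r_-\geq0$ be the commutative horizon radii and $l$ the AdS radius. We write
\begin{equation}
R=r^2,\qquad \Delta=r_+^2-r_-^2,\qquad k_\pm=\frac{r_+\pm r_-}{l}=\sqrt{M\pm J/l},
\end{equation}
so that $\kappa=\Delta/(l^2r_+)$ and $\Omega=r_-/(lr_+)$. With generators $\tau_0=i\sigma_3/2$, $\tau_1=\sigma_1/2$, $\tau_2=\sigma_2/2$ and $\tau_3=i/2$, the flat $U(1,1)$ connections of the commutative black hole are~\cite{Chang}
\begin{equation}
{\cal A}^\pm=k_\pm K^\pm\Big(\frac{dt}{l}\mp d\phi\Big)\pm\tau_1\,d\rho+B\tau_3\,d\phi,\qquad
K^\pm=\pm\tau_0\sinh\rho-\tau_2\cosh\rho,
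\end{equation}
where $\sinh^2\rho=(R-r_+^2)/\Delta$. The $U(1)$ holonomy is $e^{i\pi B}$, so one flux quantum corresponds to $B=2$.

For $[R,\phi]_\star=2i\theta$ the Seiberg-Witten equation~\cite{SW}, whose first order was used in~\cite{Chang}, reads
\begin{equation}
\partial_\theta\hat{\cal A}_\mu=-\frac i2\{\hat{\cal A}_R,\partial_\phi\hat{\cal A}_\mu+\hat{\cal F}_{\phi\mu}\}_\star
+\frac i2\{\hat{\cal A}_\phi,\partial_R\hat{\cal A}_\mu+\hat{\cal F}_{R\mu}\}_\star .
\label{sweq}
\end{equation}
Its solution is
\begin{equation}
\hat{\cal A}^\pm_\mu(R)={\cal A}^\pm_\mu(R-\theta B/2).
\label{shift}
\end{equation}
Indeed, (\ref{shift}) does not depend on $\phi$, so all star products are matrix products and $\hat{\cal F}=0$. The right side of (\ref{sweq}) reduces to $\frac i2\{\hat{\cal A}_\phi,\partial_R\hat{\cal A}_\mu\}$, with $\hat{\cal A}_\phi=\mp k_\pm K^\pm+iB/2$. Each $\partial_R\hat{\cal A}_\mu$ is a multiple of $\partial_RK^\pm$ or of $\tau_1$. The matrix $K^\pm$ anticommutes with $\tau_1$, and also with $\partial_RK^\pm$ because $(K^\pm)^2=1/4$. What remains is $-\frac B2\partial_R\hat{\cal A}_\mu$, which is the $\theta$ derivative of (\ref{shift}). Since (\ref{sweq}) determines each Taylor coefficient in $\theta$ from the lower ones, (\ref{shift}) is the map to all orders.

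The triad $\hat e=\frac l2(\hat{\cal A}^+-\hat{\cal A}^-)$ gives the metric
\begin{equation}
ds^2=-X\Big(\frac{r_+}{l}dt-r_-d\phi\Big)^2+(1+X)\Big(r_+d\phi-\frac{r_-}{l}dt\Big)^2+\frac{l^2dX^2}{4X(1+X)},
\qquad X=\frac{R-\theta B/2-r_+^2}{\Delta}.
\label{metric}
\end{equation}
The outer horizon is at $X=0$ and the inner one at $X=-1$. To first order, (\ref{metric}) is the metric of~\cite{Chang} with the signs corrected in~\cite{Kawamoto}. In~\cite{ABP} the term $\theta B/2l^2$ of $g_{tt}$ is printed as $\theta B/2$, and the two versions agree for $l=1$.

The determinant of (\ref{metric}) is constant. For $\psi=e^{-i\omega t+im\phi}u(X)$ the massless Klein-Gordon equation becomes
\begin{equation}
u'=\frac wP,\qquad w'=-Vu,\qquad P=X(1+X),\qquad V=\frac{\alpha^2}{X}-\frac{\beta^2}{1+X},
\label{radial}
\end{equation}
where the first equation defines $w$, and
\begin{equation}
p=\frac{\omega l+m}{2k_+},\qquad q=\frac{\omega l-m}{2k_-},\qquad \alpha=\frac{p+q}{2},\qquad\beta=\frac{p-q}{2}.
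\end{equation}
This $\alpha$ is the one in (\ref{intro}). Throughout, $\omega$ is real.

\section{Gravitational Aharonov-Bohm effect}
\label{III}

At large $r$ the solutions of (\ref{radial}) behave as $1$ and $r^{-2}$, so there are no plane waves at infinity. As usual in AdS, the incident wave is the boundary value of $\psi$ and the scattered wave is its decaying part. Put
\begin{equation}
L=\beta^2\ln(1+X)-\alpha^2\ln X,\qquad z=w-Lu .
\end{equation}
Since $L'=-V$, we have
\begin{equation}
u'=\frac{z+Lu}{P},\qquad z'=-Lu' .
\label{uz}
\end{equation}
The coefficients are integrable at infinity, so $u$ and $z$ have limits $u_\infty$ and $z_\infty$. We define the partial wave amplitude by $G_m=-z_\infty/u_\infty$, which means that
\begin{equation}
u=u_\infty\Big[1+\frac{pq(\ln X+1)+G_m}{X}+o(X^{-1})\Big].
\end{equation}
The conserved current is ${\rm Im}(\bar uw)=-|u_\infty|^2\,{\rm Im}\,G_m$. The absorption cross section is therefore
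\begin{equation}
\sigma_m=\frac{4\pi\Delta}{\omega l^2}\,{\rm Im}\,G_m ,
\end{equation}
normalized so that the commutative $s$-wave gives the horizon length $2\pi r_+$ as $\omega\to0$.

The ingoing solution, on both sides of the horizon, is
\begin{equation}
u_{\rm in}=|X|^{-i\alpha}(1+X)^{-i\beta}\,{}_2F_1(-ip,1-ip;1-2i\alpha;-X).
\label{uin}
\end{equation}
Its expansion at large $X$ (Eq.~15.8.8 of~\cite{DLMF}) gives the known BTZ expressions~\cite{BSS,Son}
\begin{gather}
u_{\rm in}(\infty)=C=\frac{\Gamma(1-2i\alpha)}{\Gamma(1-ip)\Gamma(1-iq)},\\
G^0_m=i\alpha-pq\,[\,2\gamma_E+\Psi(1-ip)+\Psi(1-iq)\,],\qquad
{\rm Im}\,G_m^0=\frac{\alpha}{|C|^2},
\label{G0}
\end{gather}
where $\Psi$ is the digamma function and $\gamma_E$ is Euler's constant. We denote the corresponding cross section by $\sigma_m^0$.

A point source at $\phi=0$ produces the amplitude $f_\omega(\phi)=\frac1{2\pi}\sum_mG_m^0e^{im\phi}$, understood as a distribution. Terms polynomial in $m$ do not contribute for $0<\phi<2\pi$. For the remaining terms we use
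\begin{equation}
-\gamma_E-\Psi(1-ip)=\int_0^\infty\big(e^{i(\omega l+m)\chi}-1\big)\,k_+(\coth k_+\chi-1)\,d\chi
\end{equation}
and its counterpart for $q$. Poisson summation sets $\chi=2\pi(n+1)-\phi$ in the first integral and $\chi=\phi+2\pi n$ in the second, with $n\ge0$. The factor $pq$ becomes $(\omega^2l^2+\partial_\phi^2)/4k_+k_-$. Hence
\begin{gather}
f_\omega(\phi)=\frac1{2k_+k_-}\sum_{n=0}^\infty\big[H_-(\phi+2\pi n)+H_+(2\pi-\phi+2\pi n)\big],\label{f}\\
H_\pm(\chi)=e^{i\omega l\chi}\,\frac{k_\pm^2\,(k_\pm\coth k_\pm\chi-i\omega l)}{\sinh^2k_\pm\chi}.\nonumber
\end{gather}
This is a sum over windings, of the type known for BTZ correlators~\cite{Keski,Dodelson}. It holds at every angle, at every frequency and to all orders in $\theta$.

The two senses of circulation are weighted differently when $J\neq0$. For small $\chi$ we have $e^{-i\omega l\chi}H_\pm=\chi^{-3}-i\omega l\chi^{-2}+i\omega lk_\pm^2/3+O(\chi)$. In $f_\omega(\phi)-f_\omega(-\phi)$ the other windings cancel in pairs as $\phi\to0$, which leaves
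\begin{equation}
\lim_{\phi\to0^+}\big[f_\omega(\phi)-f_\omega(-\phi)\big]=-\frac{i\omega J}{3\sqrt{M^2-J^2/l^2}} .
\label{jump}
\end{equation}
The gravitational AB effect is thus controlled by $\omega J$, the parameter identified in~\cite{ABP}.

On the other hand, neither $\theta$ nor $B$ appears in (\ref{f}). The term $\theta^2B^2/\phi^4$ of~\cite{ABP} is therefore absent. That term was derived from a phase shift formula that assumes Bessel behavior at infinity, which (\ref{radial}) does not have.

\section{Noncommutative Aharonov-Bohm effect}
\label{IV}

So far the scalar has been an ordinary function of $R$ and $\phi$. We now take it in the operator algebra generated by $\hat R$ and $\hat U=e^{i\hat\phi}$, with $\theta>0$. The relation $[\hat R,\hat U]=-2\theta\hat U$ is represented by
\begin{equation}
\hat R|n\rangle=R_n|n\rangle,\qquad R_n=\theta(2n+1),\qquad \hat U|n\rangle=|n-1\rangle .
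\end{equation}
We chose the offset for which the positive eigenvalues are those of $\hat x^2+\hat y^2$ on the Moyal plane. Any other offset only adds a constant to $\nu$.

The operator with Weyl symbol $e^{im\phi}u(R)$ is
\begin{equation}
\hat\psi=\sum_nu(R_n+m\theta)\,|n\rangle\langle n+m| .
\end{equation}
Derivatives are commutators. One has $[\hat R,\hat\psi]/2i\theta=im\hat\psi$, while $[\hat U,\hat\psi]/2\theta$ has the symbol $e^{i(m+1)\phi}[u(R+\theta)-u(R-\theta)]/2\theta$ and replaces the radial derivative. Equation (\ref{radial}) follows from the action $\int dX\,(V|u|^2-P|u'|^2)$. We replace the integral by the sum over matrix elements, and let $P$ and $V$ multiply the Weyl symbols. This ordering defines the model.

Set $\epsilon=\theta/\Delta$ and $y=X/\epsilon$. Then $u$ lives on the \emph{sites}
\begin{equation}
y\in2\mathbb Z+m+1-\nu,\qquad \nu=\frac{r_+^2}{\theta}+\frac B2,
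\label{sites}
\end{equation}
and $w$ lives on the \emph{links} halfway between them. The field equations are
\begin{equation}
u(y+1)-u(y-1)=\frac{2\epsilon\,w(y)}{P(\epsilon y)},\qquad
w(y+1)-w(y-1)=-2\epsilon V(\epsilon y)\,u(y).
\label{lattice}
\end{equation}
If the differences are expanded in powers of $\theta$, the flux occurs only inside $X$ and drops out at each order. It is retained only by the position of the lattice (\ref{sites}).

We define $G_m=-z_\infty/u_\infty$ as before, with $z(y)=w(y)-L(\epsilon y)u(y-1)$. The Appendix shows that the limits exist. Because $P$ and $V$ are real, ${\rm Im}(\bar uw)$ has the same value on every neighboring site and link, and this value is again $-|u_\infty|^2{\rm Im}\,G_m$. We assume $\alpha\ne0$.

The boundary condition is that the wave be purely ingoing inside the black hole. Precisely, we require $(u,w)=(u_{\rm in},Pu_{\rm in}')+O(\epsilon)$ on the site and link nearest to $X=-1/2$. Any other fixed point between the horizons leads to the same result.

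\subsection{Exact solution at the horizon}

Near $X=0$ we keep only the terms $1/X$ in $1/P$ and $V$, so that
\begin{equation}
y\,[u(y+1)-u(y-1)]=2w(y),\qquad y\,[w(y+1)-w(y-1)]=-2\alpha^2u(y).
\label{near}
\end{equation}
Let $\lambda=-i\alpha$. The system (\ref{near}) is solved by $u=U_{\pm\lambda}$, $w=\pm\lambda U_{\pm\lambda}$, provided that
\begin{equation}
y\,[U_\lambda(y+1)-U_\lambda(y-1)]=2\lambda U_\lambda(y).
\label{rec}
\end{equation}
For integer $y$ this is the recurrence of the Mittag-Leffler polynomials~\cite{Bateman}. Their generating function suggests the solution
\begin{equation}
U_\lambda(y)=yF_\lambda(y),\qquad F_\lambda(y)=\int_0^\infty e^{-sy}\coth^\lambda(s/2)\,ds .
\end{equation}
One integration by parts, using $\sinh s\,\partial_s\coth^\lambda(s/2)=-\lambda\coth^\lambda(s/2)$, verifies (\ref{rec}) for ${\rm Re}\,y>1$. Expanding the integrand at large $s$ in powers of $e^{-s}$ continues $F_\lambda$ meromorphically, with poles only at $y=0,-1,-2,\dots$, and gives $U_\lambda(0)=1$.

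For $y>0$ we have $U_\lambda(y)=\int_0^\infty e^{-s}\coth^\lambda(s/2y)\,ds$. Since $\lambda$ is imaginary and $0\le\ln(x\coth x)\le x^2/3$,
\begin{equation}
|U_\lambda(y)|\le1,\qquad
\big|U_\lambda(y)-\Gamma(1-\lambda)(2y)^\lambda\big|\le\frac{|\alpha|}{6y^2}.
\label{bound}
\end{equation}
Thus
\begin{equation}
E_\lambda(y)=\frac{(\epsilon/2)^\lambda}{\Gamma(1-\lambda)}\,U_\lambda(y)=X^{-i\alpha}\,[1+O(y^{-2})]
\end{equation}
is the ingoing wave outside the horizon, and $E_{-\lambda}(y)$ is the outgoing one. Equation (\ref{rec}) is invariant under $y\to-y$, so the ingoing wave inside is $E_\lambda(-y)$.

To connect the two sides, take $y\neq0$ imaginary and integrate $e^{-sy-\eta s^2}\coth^\lambda(s/2)$ around each strip $0<\pm{\rm Im}\,s<\pi$. The power is analytic and bounded there. On the edges $\coth(s/2)$ has argument $\mp\pi$ for ${\rm Re}\,s<0$, and $\coth\frac{x\pm i\pi}2=\tanh\frac x2$. The power approaches constants exponentially at both ends of the strip, so we may let $\eta\to0^+$. This gives
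\begin{equation}
F_\lambda(y)+e^{\mp i\pi\lambda}F_\lambda(-y)=e^{\mp i\pi y}\big[F_{-\lambda}(y)+e^{\mp i\pi\lambda}F_{-\lambda}(-y)\big].
\end{equation}
Multiplying by $e^{\pm i\pi(y+\lambda)}$ and subtracting the two equations eliminates $F_{-\lambda}(-y)$. By analytic continuation,
\begin{equation}
\sin(\pi y)\,U_\lambda(-y)=\sin\pi(y+\lambda)\,U_\lambda(y)-\sin(\pi\lambda)\,U_{-\lambda}(y)
\label{connection}
\end{equation}
for all $y$.

On the sites (\ref{sites}) the trigonometric factors are constant: $\sin\pi y=(-1)^m\sin\pi\nu$ and $\sin\pi(y+\lambda)=(-1)^m\sin\pi(\nu+i\alpha)$. On the links both change sign, as required by $w=\pm\lambda U_{\pm\lambda}$. For noninteger $\nu$ we therefore have, on the sites,
\begin{equation}
E_\lambda(y)+{\cal R}\,E_{-\lambda}(y)={\cal T}\,E_\lambda(-y),
\label{RT}
\end{equation}
with
\begin{equation}
{\cal R}=(-1)^m\,\frac{i\sinh\pi\alpha}{\sin\pi(\nu+i\alpha)}\,\frac{\Gamma(1-i\alpha)}{\Gamma(1+i\alpha)}\Big(\frac{2\Delta}{\theta}\Big)^{2i\alpha},\qquad
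{\cal T}=\frac{\sin\pi\nu}{\sin\pi(\nu+i\alpha)} .
\label{R}
\end{equation}
Since $|\sin\pi(\nu+i\alpha)|^2=\sin^2\pi\nu+\sinh^2\pi\alpha$, this proves (\ref{intro}), and $|{\cal R}|^2+|{\cal T}|^2=1$.

The factor $(2\Delta/\theta)^{2i\alpha}$ is the phase of a wave delayed by $\kappa^{-1}\ln(2\Delta/\theta)$. Neither this factor nor $\sin\pi\nu$ has an expansion in powers of $\theta$.

\subsection{Amplitude and cross section}

Fix $M$, $J$, $l$, $\omega$ and $m$, and let $\theta\to0$ with $|\sin\pi\nu|$ bounded away from zero. The Appendix proves that the solution of the full equations (\ref{lattice}) has the same data at infinity as ${\cal T}^{-1}(u_{\rm in}+{\cal R}\bar u_{\rm in})$, up to $O(\epsilon\ln\epsilon)$ uniformly in $B$. With $\zeta={\cal R}\bar C/C$, these data are
\begin{equation}
u_\infty={\cal T}^{-1}C\,(1+\zeta),\qquad z_\infty=-{\cal T}^{-1}C\,(G_m^0+\zeta\bar G_m^0).
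\end{equation}
As $|\zeta|=|{\cal R}|$ stays away from $1$, we may divide, and we obtain
\begin{equation}
G_m={\rm Re}\,G_m^0+i\,\frac{1-\zeta}{1+\zeta}\,{\rm Im}\,G_m^0+O(\epsilon\ln\epsilon),\qquad
\zeta=(-1)^m\,\frac{i\,e^{i\Phi}\sinh\pi\alpha}{\sin\pi(\nu+i\alpha)} .
\label{main}
\end{equation}
The duplication formula for $\Gamma(1+2i\alpha)$ gives the phase
\begin{equation}
\Phi=2\alpha\ln\frac{8\Delta}{\theta}+2\arg\big[\Gamma(\tfrac12+i\alpha)\Gamma(1-ip)\Gamma(1-iq)\big],
\end{equation}
which does not depend on $B$. The imaginary part of (\ref{main}) yields the cross section
\begin{equation}
\frac{\sigma_m}{\sigma_m^0}=\frac{\sin^2\pi\nu}{\big|\sin\pi(\nu+i\alpha)+i(-1)^me^{i\Phi}\sinh\pi\alpha\big|^2}+O(\epsilon\ln\epsilon).
\label{sigma}
\end{equation}
The numerator is the usual AB factor, with the flux offset by $r_+^2/\theta$. The reflection probability has a period of one flux quantum. The amplitude has a period of two, because ${\cal R}$ changes sign under $B\to B+2$. For a boundary source with finitely many partial waves, the sum of (\ref{main}) over $m$ gives the scattered wave at all angles.

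For integer $\nu$, the point $y=0$ belongs to the lattice. If $m+\nu$ is even it is a link, and the vanishing of $P$ forces $w(0)=0$. If $m+\nu$ is odd it is a site, and the pole of $V$ forces $u(0)=0$. In both cases the exterior decouples and the current vanishes. Hence $\sigma_m=0$ \emph{exactly}, at finite $\theta$, for every frequency that is not a normal mode ($u_\infty\neq0$).

Since $U_{\pm\lambda}(0)=1$, these two conditions select $U_\lambda+(-1)^{m+\nu}U_{-\lambda}$, in agreement with (\ref{R}). Equation (\ref{main}) then still holds as long as $1+\zeta$ stays away from zero, and becomes
\begin{equation}
G_m={\rm Re}\,G_m^0+{\rm Im}\,G_m^0\times
\begin{cases}\tan(\Phi/2),& m+\nu\ \text{even},\\ -\cot(\Phi/2),& m+\nu\ \text{odd},\end{cases}
\qquad+\;O(\epsilon\ln\epsilon).
\label{integer}
\end{equation}
The two values differ by $2\,{\rm Im}\,G_m^0/\sin\Phi$, whose modulus is at least $2|{\rm Im}\,G_m^0|>0$. No interior boundary condition enters (\ref{integer}). The amplitude thus has a flux dependence of order one whatever is assumed behind the horizon.

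Finally, take $J=0$. The asymmetry (\ref{jump}) disappears, but $\alpha=\omega l/2\sqrt M$ does not vanish, and every partial wave is reflected with the same probability
\begin{equation}
|{\cal R}|^2=\frac{\sinh^2(\omega/4T_H)}{\sinh^2(\omega/4T_H)+\sin^2\pi\big(Ml^2/\theta+B/2\big)},\qquad T_H=\frac{\sqrt M}{2\pi l}.
\end{equation}
The absorption vanishes at integer $\nu$. At half-integer $\nu$, the leading term of (\ref{sigma}) is at least $e^{-2\pi|\alpha|}$, whatever the value of $\theta$. A non-rotating black hole therefore shows AB fringes whose contrast does not fade as $\theta\to0$.

\section{Conclusions}
\label{V}

The flux of the noncommutative BTZ black hole translates $r^2$ by $\theta B/2$, to all orders in the Seiberg-Witten map. In perturbation theory the only AB effect is the one due to rotation, and its exact amplitude (\ref{f}) replaces the small-angle result of~\cite{ABP}. For an operator-valued field the same translation becomes observable. The horizon reflects with the amplitude (\ref{R}), and the cross section (\ref{sigma}) oscillates with the flux even at $J=0$. A noncommutative AB effect without rotation, as anticipated in~\cite{ABP}, thus exists in this model, but it is nonperturbative and of order one.

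As in~\cite{ABP}, the scalar is a probe coupled to the metric in the gauge of~\cite{Chang}. The line shape (\ref{sigma}) also relies on Weyl ordering. The existence of zeros of absorption does not: if $P$ is evaluated at a displaced point, as for left or right multiplication, a link still crosses the zero of $P$ as $B$ varies. Our estimates concern a nonextremal black hole at fixed real $\omega$ and fixed $m$. We make no claim about stability or time evolution across the horizon, where $t$ ceases to be a time coordinate.

\appendix
\section{Error estimate}

All constants below depend only on $\alpha$, $\beta$ and the lower bound on $|\sin\pi\nu|$. We use the following fact. If $\sum\|S_n\|\le K$ and $\sum\|T_n\|\le K$, the ordered products $\prod(1+S_n)$ and $\prod(1+T_n)$ differ by at most $e^{2K}\sum\|S_n-T_n\|$. This is seen by replacing the factors one at a time.

\emph{The region $-1/2\le X\le1$.} Let $v$ stand for $u$ on sites and for $w$ on links. Since $1/P=1/X-1/(1+X)$, the difference $v(y+1)-v(y-1)$ in (\ref{lattice}) is that of (\ref{near}) plus an extra term. This term is $2\epsilon\beta^2v(y)/(1+X)$ at a site and $-2\epsilon v(y)/(1+X)$ at a link.

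For $X>0$, let $\xi_1,\xi_2$ be the solutions $u=E_{\pm\lambda}(y)$, $w=\pm\lambda E_{\pm\lambda}(y)$ of (\ref{near}). For $X<0$, use the solutions with $y\to-y$. By (\ref{bound}) and (\ref{connection}), both bases are bounded on the whole lattice, uniformly in $\epsilon$, and so is the matrix relating them. For neighboring points, the combination $\xi_1({\rm site})\xi_2({\rm link})-\xi_2({\rm site})\xi_1({\rm link})$ is constant. The limit $|y|\to\infty$ shows that it equals $-2\lambda$.

Write each pair of neighboring values of $v$ as $c_1\xi_1+c_2\xi_2$. When the pair moves from $(y-1,y)$ to $(y,y+1)$, the change $\delta c$ satisfies $\delta c\cdot\xi(y)=0$, and $\delta c\cdot\xi(y+1)$ equals the extra term. Hence
\begin{equation}
\delta c=\frac{\epsilon\,d}{\lambda(1+X)}\,Q(\xi(y))\,c,\qquad
Q(\xi)=\begin{pmatrix}\xi_2\\-\xi_1\end{pmatrix}\begin{pmatrix}\xi_1&\xi_2\end{pmatrix},
\label{step}
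\end{equation}
with $d=\beta^2$ at a site and $d=1$ at a link.

In the differential equation (\ref{radial}), put $u=c\cdot\xi^u$ and $w=c\cdot\xi^w$, with $\xi^u=(|X|^\lambda,|X|^{-\lambda})$ and $\xi^w=\lambda(|X|^\lambda,-|X|^{-\lambda})$. The same computation gives
\begin{equation}
c'=Nc,\qquad N=\frac{\beta^2Q(\xi^u)+Q(\xi^w)}{2\lambda(1+X)} .
\label{flow}
\end{equation}
Here $N$ is bounded and $N'=O(1/|X|)$. In particular $c$ has limits at $X=0^\pm$, which are $(1,0)$ for $u_{\rm in}$ and $(0,1)$ for $\bar u_{\rm in}$.

Two consecutive steps (\ref{step}) and the flow (\ref{flow}) over the same interval of length $2\epsilon$ are both $1+O(\epsilon)$. By (\ref{bound}) and the bound on $N'$, they differ by $O(\epsilon^2)+O\big(\epsilon/(1+|y|)\big)$. There are $O(1/\epsilon)$ steps, so on each side of the horizon the two propagators differ by $O(\epsilon\ln\epsilon)$.

The interior boundary condition therefore gives $c=(1,0)+O(\epsilon\ln\epsilon)$ at the horizon. By (\ref{RT}), this is ${\cal T}^{-1}(1,{\cal R})+O(\epsilon\ln\epsilon)$ in the exterior basis. At $X=1$ the lattice values of $u$ and $w$ then agree with those of ${\cal T}^{-1}(u_{\rm in}+{\cal R}\bar u_{\rm in})$ to the same accuracy. For integer $\nu$ we start instead from the pair $y=0,1$, where $c=(1,{\cal R})$ exactly up to normalization. Only the exterior basis is then needed, and it is bounded by (\ref{bound}).

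\emph{The region $X\geq1$.} For a link $y$, Eqs.~(\ref{lattice}) give
\begin{align}
u(y+1)-u(y-1)&=2\epsilon\,\frac{z(y)+L(X)u(y-1)}{P(X)},\nonumber\\
z(y+2)-z(y)&=-L(X)\,[u(y+1)-u(y-1)]-\big[2\epsilon V(X+\epsilon)+L(X+2\epsilon)-L(X)\big]u(y+1).
\end{align}
Since $L'=-V$, the last bracket is the error of the midpoint rule, which is $O(\epsilon^3/X^3)$. Apart from this term, the recursion is the Euler scheme with step $2\epsilon$ for (\ref{uz}).

The coefficient matrix of (\ref{uz}) and its derivative are $O\big((1+\ln X)^2/X^2\big)$. The norms of the increments therefore have a bounded sum, so $u_\infty$ and $z_\infty$ exist on the lattice. Each step differs from the exact flow by $O\big(\epsilon^2(1+\ln X)^2/X^2\big)$, and these differences sum to $O(\epsilon)$. Together with the first region, this proves the estimate used in (\ref{main}).

\begin{thebibliography}{99}
\bibitem{SW} N. Seiberg and E. Witten, JHEP {\bf 09} (1999) 032.
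\bibitem{Banados} M. Ba\~nados, O. Chandia, N. Grandi, F. A. Schaposnik and G. A. Silva, Phys. Rev. D {\bf 64}, 084012 (2001).
\bibitem{Cacciatori} S. Cacciatori, D. Klemm, L. Martucci and D. Zanon, Phys. Lett. B {\bf 536}, 101 (2002).
\bibitem{Chang} E. Chang-Young, D. Lee and Y. Lee, \emph{Noncommutative BTZ black hole in polar coordinates}, arXiv:0808.2330.
\bibitem{BTZ} M. Ba\~nados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. {\bf 69}, 1849 (1992).
\bibitem{AB} Y. Aharonov and D. Bohm, Phys. Rev. {\bf 115}, 485 (1959).
\bibitem{Falomir} H. Falomir, J. Gamboa, M. Loewe, F. M\'endez and J. C. Rojas, hep-th/0203260.
\bibitem{Dolan} S. R. Dolan, E. S. Oliveira and L. C. B. Crispino, Phys. Lett. B {\bf 701}, 485 (2011).
\bibitem{ABP} M. A. Anacleto, F. A. Brito and E. Passos, \emph{Gravitational Aharonov-Bohm effect due to noncommutative BTZ black hole}, arXiv:1408.4481.
\bibitem{Kawamoto} S. Kawamoto, K. Nagasaki and W.-Y. Wen, \emph{Charged rotating BTZ black holes in noncommutative spaces and torsion gravity}, arXiv:1701.01005.
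\bibitem{Chaichian} M. Chaichian, A. Demichev and P. Pre\v snajder, hep-th/9812180.
\bibitem{DGS} B. P. Dolan, K. S. Gupta and A. Stern, \emph{Noncommutative BTZ black hole and discrete time}, hep-th/0611233.
\bibitem{Acatrinei} C. Acatrinei, \emph{Noncommutative radial waves}, hep-th/0106006.
\bibitem{Majid} S. Majid, \emph{Scaling limit of the noncommutative black hole}, arXiv:1009.5406.
\bibitem{Corley} S. Corley and T. Jacobson, Phys. Rev. D {\bf 57}, 6269 (1998).
\bibitem{Morice} C. Morice {\it et al.}, arXiv:2104.03875 and arXiv:2112.12827.
\bibitem{tHooft} G. 't Hooft, Nucl. Phys. B {\bf 256}, 727 (1985).
\bibitem{Cardoso} V. Cardoso, V. F. Foit and M. Kleban, JCAP {\bf 08} (2019) 006.
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Sec.~15.8.
\bibitem{BSS} D. Birmingham, I. Sachs and S. Sen, Phys. Lett. B {\bf 413}, 281 (1997).
\bibitem{Son} D. T. Son and A. O. Starinets, JHEP {\bf 09} (2002) 042.
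\bibitem{Keski} E. Keski-Vakkuri, Phys. Rev. D {\bf 59}, 104001 (1999).
\bibitem{Dodelson} M. Dodelson {\it et al.}, \emph{Black hole bulk-cone singularities}, arXiv:2310.15236.
\bibitem{Bateman} H. Bateman, Proc. Natl. Acad. Sci. USA {\bf 26}, 491 (1940).
\end{thebibliography}
\end{document}
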